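# Plus-pure thresholds from the direct summand theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benozzo, Jagathese, Pandey, Ramírez-Moreno, Schwede and Sridhar proved that the plus-pure threshold of a hypersurface tends to the $F$-pure threshold of its reduction as the base is ramified. We deduce this from a single congruence, which gives the upper and lower bounds at once. The same method proves their other four headline theorems and gives $\operatorname{ppt}(p^3+x^3+y^3)=1-\frac{p+1}{3p^2}$ for $p\equiv2\pmod 3$. We use no big Cohen–Macaulay algebras, test ideals or birational geometry.

## 1. Introduction

Throughout, $q$ and $Q$ are powers of a prime $p$. Let $(R,\mathfrak m)$ be a complete regular local ring of mixed characteristic $(0,p)$, with absolute integral closure $R^+$. Call $z\in R^+$ *split* (over $R$) if some $R$-linear map $R^+\to R$ sends $z$ to $1$. The *plus-pure threshold* [C+] of $0\ne f\in\mathfrak m$ is
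$$\operatorname{ppt}(f)=\sup\{t\in\mathbb Q_{\ge0}: f^t\text{ is split}\}.$$
For an element $\bar f$ of the maximal ideal $\mathfrak n$ of a power series ring over a field of characteristic $p$, put
$$\nu_q=\max\{a\ge 0:\bar f^{\,a}\notin\mathfrak n^{[q]}\},\qquad \operatorname{fpt}(\bar f)=\sup_q\,\nu_q/q .$$

### The known results

The main general theorem of [B+] is the following.

**Theorem A.** *Let $V$ be a complete DVR of mixed characteristic $(0,p)$ with uniformizer $\varpi$, and put $R_q=V[\varpi^{1/q}][[x_2,\dots,x_n]]$. Let $f\in R_1$ be a nonzero nonunit, with reduction $\bar f$ modulo $\varpi$. Then*
$$\lim_{q\to\infty}\operatorname{ppt}(f\in R_q)=\operatorname{fpt}(\bar f).$$
*If $\bar f\neq0$ and $\operatorname{fpt}(\bar f)=a/q$ with $a\in\mathbb Z$, then $\operatorname{ppt}(f\in R_q)=a/q$.*

The introduction of [B+] states four more theorems, and we prove these too. In B, C and E the ring is $W(k)[[x_2,\dots,x_n]]$ with $k$ perfect, and $q\ge p$.

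**Theorem B.** *Let $n\ge3$ and $f=p^{q+1}+h+x_4^{q+1}+\dots+x_n^{q+1}$, where $h$ is $x_2^{q+1}+x_3^{q+1}$ or $x_2^qx_3+x_2x_3^q$. Then $\bar f$ is an extremal singularity, and $\operatorname{ppt}(f)>\operatorname{fpt}(\bar f)=1/q$.*

Here an *extremal singularity* is a geometrically reduced form of degree $d>2$ with $F$-pure threshold $1/(d-1)$ [K+].

**Theorem C.** *Let $n=3$ and $p\equiv2\pmod3$. Then $1-1/p\le\operatorname{ppt}(p^3+x_2^3+x_3^3)\le1-1/p^2$. The first inequality is strict for $p=2$.*

**Theorem D.** *Let $\zeta$ be a primitive $p$-th root of unity, and let $f$ be a nonzero nonunit.*

*(a) If $f\in\mathbb Z_p[\zeta][[x_2,\dots,x_n]]$ is a $p$-th power modulo $(\zeta-1)^p$, then $\operatorname{ppt}(f)\le1/p$.*

*(b) If $f\in\mathbb Z_p[[x_2,\dots,x_n]]$ is a $p$-th power modulo $p^2$, then $\operatorname{ppt}(f)\le1-1/p$.*

**Theorem E.** *If $p>2$ and $n\ge2$, then $\operatorname{ppt}(p^q+x_2^q+\dots+x_n^q)>\operatorname{fpt}(x_1^q+\dots+x_n^q)=1/q$.*

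We have written out some hypotheses that are implicit in [B+] and without which the statements fail: $\bar f\ne0$ in the last part of A, $q\ge p$ in B and E, $n\geq 2$ in E, and $f$ a nonunit in D.

### The known proofs

The simplest complete proofs I know are those of [B+]. Their lower bounds all rest on Bhatt's theorem that $\widehat{R^+}$ is Cohen–Macaulay [Bh], which converts non-membership in $\mathfrak mR^+$ into splitting. They also use the following.

| Theorem | Further ingredients in [B+] |
|---|---|
| A | Lower bound: a map $R^+\to(R/\varpi)^+$, and the description of $\operatorname{fpt}$ by absolute integral closures in characteristic $p$ [RV]. Upper bound: the root lemma of [C+]. |
| B, E | Two separate computations in arbitrary big Cohen–Macaulay algebras. Strictness rests on the perturbation theorem of [MS]. |
| C | Inversion of adjunction on a blow-up [M+], Hernández's formula for diagonal hypersurfaces, the bound $\operatorname{ppt}\le\operatorname{lct}$, an étale base change, and Lucas's theorem. |
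| D | A study of the normalization of $R[f^{1/p}]$. |

Yamaguchi [Ya] has since computed many thresholds by combining big Cohen–Macaulay algebras with a $p$-adic expansion of $f^{1/q}$. His expansion also gives a shorter computation for Theorem B. We compare it with ours after Lemma 4.

### What is new

1. **Theorem A follows from one congruence** (§§2–3). It shows that $f^{a/q}$ is split over $R_q$ exactly when $a\le\nu_q$. Neither Bhatt's theorem nor absolute integral closures in characteristic $p$ are needed.
2. **Theorems B, C and E follow from one formula** (§§5–7). A short induction, Lemma 3, shows that initial forms commute with $q$-th roots when $p$ is treated as a variable. This replaces the machinery listed above.
3. **The same proofs give more.** We obtain
$$\operatorname{ppt}(p^3+x_2^3+x_3^3)=1-\frac{p+1}{3p^2}\qquad(p\equiv2\bmod 3).\tag{1}$$
I am not aware of an earlier proof of this formula. It shows that the lower bound in Theorem C is always strict, as asked in [B+, §4.2]. Theorem E also extends to $p=2$ and $q\ge4$.

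Theorem D needs only a few lines (§4), by an argument of [C+]. We do not treat the further variants of B–E in the body of [B+].

We use one non-elementary result.

**Direct summand theorem** (André [An]). *A regular Noetherian ring is a direct summand of each of its module-finite extension rings.*

Hence $R\to R^+$ is pure, and it splits because $R$ is complete [Fe, Lemma 1.2]. This says only that $1$ is split, that is, that the set defining $\operatorname{ppt}(f)$ is nonempty. It says nothing about $f$. It cannot be avoided, since any positive lower bound on a plus-pure threshold in $R$ implies that $R\to R^+$ splits. Remark 2 shows that even this input disappears from Theorem A if the threshold is defined by ideal membership.

## 2. Two lemmas

Three facts are immediate from the definition.

* **(S1)** No element of $\mathfrak mR^+$ is split. Whether $z$ is split depends only on $z$ modulo $\mathfrak mR^+$.
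* **(S2)** A divisor of a split element is split. So unit factors are irrelevant, and if $f^t$ is split then so are all smaller powers of $f$.
* **(S3)** If $R\subseteq R'\subseteq R^+$ with $R'$ finite free over $R$, then an element split over $R'$ is split over $R$.

**Lemma 1.** *If $y^q=y_1^q+\dots+y_s^q$ in $R^+$, then*
$$y=y_1+\dots+y_s+p^{1/q}w\quad\text{with } w\in R^+,\quad w^q\in(y,y_1,\dots,y_s)^q.$$

*Proof.* We have $(Y-\sum Y_i)^q=Y^q-\sum Y_i^q+p\Phi$, where $\Phi$ is a form of degree $q$ with integer coefficients. So $w=(y-\sum y_i)/p^{1/q}$ satisfies $w^q=\Phi(y,y_1,\dots,y_s)$. In particular $w$ is integral over $R^+$, so it lies in $R^+$. ∎

This is the root lemma of [C+, §2.2], with the remainder recorded.

Fix a regular system of parameters $x_1,\dots,x_n$ of $R$ and compatible $p$-power roots of each $x_i$. A *monomial* is an element $x^\alpha$ with $\alpha\in\mathbb Z[1/p]_{\ge0}^n$. Exponents are ordered componentwise.

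**Lemma 2.** *Let $z=ux^\alpha+\sum_\beta c_\beta x^\beta$ be a finite sum, with $u$ a unit of $R^+$ and $c_\beta\in R^+$. If every $\alpha_i<1$ and no $\beta$ satisfies $\beta\le\alpha$, then $z$ is split.*

*Proof.* By (S2) we may assume $u=1$. Let $Q$ be a common denominator of the exponents. The ring $R'=R[x_1^{1/Q},\dots,x_n^{1/Q}]$ is complete regular local with parameters $x_i^{1/Q}$, and it is finite free over $R$. Its ideal
$$J=(x_1^{\alpha_1+1/Q},\dots,x_n^{\alpha_n+1/Q})$$
contains $\mathfrak m$ and every $x^\beta$, but not $x^\alpha$.

The direct summand theorem gives an $R'$-linear retraction $\psi:R^+\to R'$. Then $\psi(z)\in x^\alpha+J$, so $\psi(z)\notin\mathfrak mR'$. Thus $\psi(z)$ belongs to an $R$-basis of $R'$, and some $R$-linear map $R'\to R$ sends it to $1$. ∎

This is a variant of Hochster's passage from direct summands to the monomial conjecture [Ho].

## 3. Proof of Theorem A

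Work in $R_q$, whose regular parameters are $x_1=\varpi^{1/q},x_2,\dots,x_n$. Let $a\ge0$ be an integer. Among the monomials occurring in $\bar f^{\,a}$, let $x^\beta$ run over the finitely many that are minimal under divisibility. Grouping terms and lifting gives
$$f^a=\sum_\beta u_\beta x^\beta+\varpi b,\qquad u_\beta\in R_1^\times,\quad b\in R_1 .$$
Since $x_1$ divides $p^{1/q}$ in $R^+$, Lemma 1 gives
$$f^{a/q}\equiv\sum_\beta u_\beta^{1/q}\,x^{\beta/q}\pmod{x_1R^+}.\tag{2}$$

If $a>\nu_q$, every $\beta$ has an entry $\ge q$. Then $f^{a/q}\in(x_1,\dots,x_n)R^+$, so $f^{a/q}$ is not split. If $a\le\nu_q$, some $\beta$ has all entries $<q$. The $\beta$ are pairwise incomparable, so $f^{a/q}$ is split by Lemma 2. Writing $\lambda_q=\operatorname{ppt}(f\in R_q)$, we obtain
$$\frac{\nu_q}{q}\le\lambda_q\le\frac{\nu_q+1}{q}.\tag{3}$$

If $\bar f=0$, then $\nu_q=0$ and we are done. Otherwise put $c=\operatorname{fpt}(\bar f)$. We recall why $\nu_q/q$ tends to $c$ and is always strictly less than $c$ (cf. [MTW]). For $g\notin\mathfrak n^{[q]}$, flatness of Frobenius on a power series ring gives
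$$(\mathfrak n^{[qQ]}:g^Q)=(\mathfrak n^{[q]}:g)^{[Q]}\subseteq\mathfrak n^{[Q]}.\tag{4}$$
Take $g=\bar f^{\,\nu_q}$. For all large $Q$ we have $\bar f\notin\mathfrak n^{[Q]}$, and hence $\nu_{qQ}\ge Q\nu_q+1$. This proves both facts.

Now (3) gives $\lambda_q\to c$. The sequence $\lambda_q$ is nonincreasing by (S3), so $\lambda_q\ge c$. If $c=a/q$, then $\nu_q<a$, and (3) gives $\lambda_q\le c$. ∎

The next two remarks are not needed for the proof.

**Remark 1.** We have shown that $c\le\lambda_q\le(\nu_q+1)/q\le c+1/q$, for an arbitrary residue field. The same bounds hold over any complete DVR $V'$ that dominates $V$ and contains $\varpi^{1/q}$. The upper bound comes from (2). The lower bound is the inequality $\lambda_1\ge c$ applied to $V'$.

**Remark 2.** Suppose the threshold is defined instead as $\sup\{t:f^t\notin\mathfrak mR^+\}$. Then the appeal to Lemma 2 can be replaced by the following elementary argument.

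If $f^{a/q}\in(x_1,\dots,x_n)R^+$, then $f^a\in(\varpi,x_2^q,\dots,x_n^q)S$ for some finite extension $S$ of $R_1$. The ring $S/\varpi$ is a finite extension of the domain $R_1/\varpi$, so some linear map $S/\varpi\to R_1/\varpi$ sends $1$ to an element $\gamma\ne0$. Taking $Q$-th powers and applying this map gives $\gamma\bar f^{\,aQ}\in\mathfrak n^{[qQ]}$ for all $Q$. By (4), $a>\nu_q$.

## 4. Proof of Theorem D

We follow the monic-equation argument of [C+, §2.2]. Put $\pi=\zeta-1$ in case (a) and $\pi=p^{1/(p-1)}$ in case (b). In both cases $\pi^{p-1}$ divides $p$, and $f\equiv h^p\pmod{\pi^pR^+}$ for some $h\in\mathfrak m$. Hence
$$\pi^{-p}\big((h+\pi T)^p-f\big)$$
is a monic polynomial in $R^+[T]$. It has the root $(f^{1/p}-h)/\pi$, so $f^{1/p}\in(h,\pi)R^+$.

In case (a), this ideal lies in $\mathfrak mR^+$. In case (b), $f^{(p-1)/p}\in(h,\pi^{p-1})R^+\subseteq\mathfrak mR^+$. ∎

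## 5. Initial forms of roots

From now on $R=W(k)[[x_2,\dots,x_n]]$ and $x_1=p$. For real $d$, let $A_d\subseteq R^+$ be the ideal generated by the monomials of total degree at least $d$. Then
$$A_dA_{d'}\subseteq A_{d+d'},\qquad p^{1/q}\in A_{1/q},\qquad A_n\subseteq\mathfrak mR^+.$$

**Lemma 3.** *If $y\in R^+$ and $y^q\in A_{qd}$, then $y\in A_d$.*

*Proof.* Fix $q$ and induct on $\lceil qd\rceil$, for all $y$ at once. The case $d\le0$ is trivial. Put $d'=d-1/q$. By induction, $y\in A_{d'}$.

Write $y^q$ as a finite sum of multiples of monomials of degree $\ge qd$, and take a $q$-th root of each term. This gives $y^q=\sum y_i^q$ with $y_i\in A_d$. By Lemma 1, $y=\sum y_i+p^{1/q}w$ with $w^q\in A_{qd'}$. By induction again, $w\in A_{d'}$. Hence $y\in A_d$. ∎

This statement is in the spirit of the Briançon–Skoda theorems for $R^+$ in [He, RS], which we do not use.

Let $G$ be a form of degree $d$ in the perfect ring $\mathbb F_p[X_1^{1/p^\infty},\dots,X_n^{1/p^\infty}]$. For $0<\eta\le1$, write
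$$z\approx_\eta G\quad\text{if}\quad z\equiv G(x)\pmod{A_{d+\eta}}.$$
Here $G$ is lifted to a form with integer coefficients. The lift does not matter, because $p\in A_1$. The relation remains true when $\eta$ is decreased. We write $z\approx G$ if it holds for some $\eta$. There are three rules.

* **(I1)** *The relation $\approx_\eta$ respects products, and sums of forms of the same degree.* This is clear.

* **(I2)** *If $z^q\approx_\eta G^q$, then $z\approx_{\eta/q}G$.* Indeed, $z\in A_d$ by Lemma 3. Therefore $(z-G(x))^q\equiv z^q-G(x)^q$ modulo $pA_{qd}$. So $(z-G(x))^q\in A_{qd+\eta}$, and Lemma 3 applies again.

* **(I3)** *If $z\approx G$ and some monomial of $G$ has all exponents $<1$, then $z$ is split.* Indeed, call that monomial $X^\alpha$. Its lifted coefficient is a unit, and no $\beta\neq\alpha$ of degree $\ge d$ satisfies $\beta\le\alpha$. So Lemma 2 applies.

Now let $F\in\mathbb Z[X_1,\dots,X_n]$ be a form of degree $d>0$ that is nonzero modulo $p$. For $q\ge p$ put
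$$f=F(x),\qquad g_q=F(x_1^{1/q},\dots,x_n^{1/q}),\qquad r_q=f^{1/q}-g_q,$$
and let
$$\Delta=\frac{F^p-F(X_1^p,\dots,X_n^p)}{p}\in\mathbb Z[X_1,\dots,X_n].$$
On the right of $\approx$, the forms $F$ and $\Delta$ are read modulo $p$.

**Lemma 4.** *We have $f^{1/q}\approx_{1/q}F^{1/q}$ and $r_q\approx_{1/q^2}-(X_1^p\Delta)^{1/(pq)}$.*

*Proof.* The first claim is (I2) applied to $f\approx_1F$. It says that $r_q\in A_{(d+1)/q}$. The mixed terms in the expansion of $f=(g_q+r_q)^q$ therefore lie in $pA_{d+1/q}$, and
$$r_q^{\,q}\equiv f-g_q^{\,q}\pmod{A_{d+1+1/q}}.$$
Raising the congruence $F^{q/p}\equiv F(X^{q/p})\pmod p$ to the $p$-th power gives
$$F^q\equiv F(X^{q/p})^p=F(X^q)+p\,\Delta(X^{q/p})\pmod{p^2}.$$
Substituting $X_i=x_i^{1/q}$, we get $f-g_q^{\,q}\equiv-p\,\Delta(x^{1/p})$ modulo $A_{d+2}$. Thus $r_q^{\,q}\approx_{1/q}-X_1\Delta^{1/p}$. Now apply (I2). ∎

The operator $\Delta$ is familiar from Yoshikawa's criterion for perfectoid purity [Yo]. The two terms in Lemma 4 parallel the first two terms of Yamaguchi's root formula [Ya, §3]. There $p$ is a coefficient, and the error after two terms is a multiple of a small power of $p$, which absorbs summands such as $p^3$. Here $p$ is a variable and the error is measured by total degree. Theorems C and E need this feature.

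## 6. Proof of Theorems B and E

**Criterion.** *Suppose that $F\in(X_1^q,\dots,X_n^q)\mathbb Z[X]$, and that $X_1^p\Delta$ modulo $p$ has a monomial with all exponents $<pq$. Then $\operatorname{ppt}(f)>1/q$.*

*Proof.* Take $Q>dpq$. Since $g_q\in\mathfrak mR^+$, we have $f^{1/q+1/Q}\equiv r_qf^{1/Q}$ modulo $\mathfrak mR^+$. By Lemma 4,
$$r_qf^{1/Q}\approx-(X_1^p\Delta)^{1/(pq)}\cdot F^{1/Q}.$$
The exponents in the first factor are multiples of $1/(pq)$, and those in the second are less than $1/(pq)$. So no terms cancel in the product, and it has a monomial with all exponents $<1$. By (I3) and (S1), $f^{1/q+1/Q}$ is split. ∎

In both theorems, $F$ is obtained from $f$ by writing $X_1$ for $p$. It is a sum of algebraically independent monomials lying in $(X_1^q,\dots,X_n^q)$. If $M$ and $N$ are two of them, then $MN^{p-1}$ has coefficient $\binom p1/p=1$ in $\Delta$. So it suffices to check the exponents of $X_1^pMN^{p-1}$.

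**Theorem E.** Take $M=X_1^q$ and $N=X_2^q$. The exponents are $p+q$ and $(p-1)q$. Both are less than $pq$ whenever $q>2$. Also $x_1^q+\dots+x_n^q$ is the $q$-th power of a linear form in characteristic $p$, so its $F$-pure threshold is $1/q$. ∎

**Theorem B.** Take $M$ and $N$ to be the two terms of $h$. The exponent of $X_1$ is $p<pq$. The exponents of $X_2$ and $X_3$ are at most $(p-1)(q+1)<pq$. Hence $\operatorname{ppt}(f)>1/q$.

The assertions about $\bar f$ are due to [K+], and can be checked directly. The partial derivatives of $\bar f$ are $x_2^q,\dots,x_n^q$ in some order, so $\bar f$ is geometrically reduced. Clearly $\bar f^{\,Q}\in\mathfrak n^{[qQ]}$. Choose $i,j\le Q/2$ with $i+j=Q-1$. Then $M^iN^j$ occurs in $\bar f^{\,Q-1}$ with coefficient $\binom{Q-1}{j}\equiv(-1)^j$, and its exponents are at most $(q+1)Q/2<qQ$. So $\nu_{qQ}=Q-1$ and $\operatorname{fpt}(\bar f)=1/q$. ∎

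## 7. Proof of Theorem C and formula (1)

Write $p=3m+2$ and $F=a+b+c$, where $(a,b,c)=(X_1^3,X_2^3,X_3^3)$. The right side of (1) is
$$t_0=1-\frac{m+1}{p^2}=1-\frac1p+\frac{2m+1}{p^2}.$$
Since $1-1/p<t_0\le1-1/p^2$, it suffices to prove that $\operatorname{ppt}(f)=t_0$.

Put $y=f^{1/p}$ and $g=g_p=x_1^{3/p}+x_2^{3/p}+x_3^{3/p}$. Every term of $g^{p-1}=g^{3m+1}$ contains some $x_i^{3/p}$ at least $m+1$ times. Hence $g^{p-1}\in\mathfrak mR^+$. So, modulo $\mathfrak mR^+$, the element $f^{1-1/p}$ is congruent to
$$s=y^{p-1}-g^{p-1}=r_p\sum_{i=0}^{p-2}y^ig^{p-2-i}.$$
By Lemma 4 and (I1),
$$s\approx_{1/p^2}\big(X_1^p\,\Delta\,F^{3mp}\big)^{1/p^2}.\tag{5}$$
Set $G=X_1^p\,\Delta\,F^{3mp+2m}\in\mathbb F_p[X_1,X_2,X_3]$. This is a form of degree $3p^2-4$.

**Upper bound.** By (5) and Lemma 4,
$$s\,f^{(2m+1)/p^2}\approx_{1/p^2}(GF)^{1/p^2}.$$
The form $GF$ has degree $3p^2-1$, so each of its monomials has an exponent $\ge p^2$. The error term lies in $A_3\subseteq\mathfrak mR^+$. Hence $f^{t_0}\in\mathfrak mR^+$.

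**Lower bound.** We first show that $G$ contains the monomial
$$X_1^{p^2-2}X_2^{p^2-1}X_3^{p^2-1}=X_1^p\cdot(abc)^{mp}\cdot a^m(bc)^{2m+1}.$$
Write $G=X_1^p\,(a^p+b^p+c^p)^{3m}\cdot F^{2m}\Delta$. A contributing monomial of $F^{2m}\Delta$ has exponents in $a,b,c$ congruent to $m,\,2m+1,\,2m+1$ modulo $p$. These exponents sum to $2m+p=5m+2$, so they equal $m,\,2m+1,\,2m+1$.

Over $\mathbb Z$ we have $pF^{2m}\Delta=F^{5m+2}-F^{2m}(a^p+b^p+c^p)$. The subtracted term does not contribute, because $2m+1<p$ (compare [Ya, §4.1]). The required coefficient is therefore
$$\frac{(3m)!}{(m!)^3}\cdot\frac{(5m+2)!}{p\;m!\,((2m+1)!)^2}.$$
It is prime to $p$, since $3m<p\le5m+2<2p$.

Now let $Q\ge p$, and put $j=\lfloor Q/3\rfloor$ and $i=Q-1-j$. Since $3\nmid Q$, we have $3j<Q$ and $3i<2Q$. The monomial $a^ib^j$ occurs in $F^{Q-1}$ with coefficient $\binom{Q-1}{j}\equiv(-1)^j$.

No terms cancel in $G^QF^{Q-1}$: as polynomials in $a,b,c$, the factor $(G/X_1^p)^Q$ has exponents divisible by $Q$, while $F^{Q-1}$ has exponents less than $Q$. So $G^QF^{Q-1}$ has a monomial whose exponents in $X_1,X_2,X_3$ are
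$$(p^2-2)Q+3i,\qquad(p^2-1)Q+3j,\qquad(p^2-1)Q.$$
All three are less than $p^2Q$. By (5) and Lemma 4,
$$s\,f^{2m/p^2}f^{(Q-1)/(p^2Q)}\approx\big(G^QF^{Q-1}\big)^{1/(p^2Q)}.$$
By (I3) and (S1), $f^{\,t_0-1/(p^2Q)}$ is split. Letting $Q\to\infty$ gives $\operatorname{ppt}(f)\ge t_0$. ∎
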